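# Sharp bounds on the price of causality in bounded-error quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real stationary source must be reconstructed with error at most $\varepsilon$ in every sample. Cont and Heidari showed that causality costs at most $\min\{\ln2,\ 2\mathcal J\varepsilon^2/\pi^2\}$ nats per sample, where $\mathcal J$ is the Fisher information rate. Under their hypotheses we prove that the cost is at most $\mathcal J\varepsilon^2/6$ at every tolerance, and equals $\mathcal J\varepsilon^2/6+o(\varepsilon^2)$ for every such source. Their one-bit bound drops to $0.722$ bit for i.i.d. sources, and to a vanishing quantity at low rates. For general stationary sources, no causal code can improve its constant. Finally, we construct one deterministic, source-independent quantizer that attains the optimal causal rate for every finite-entropy stationary source, subject to a condition on atoms that cannot be dropped.

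## 1. Setting and results

Entropies are in nats, so one bit is $\ln 2$. Write $h_b$ for the binary entropy function. Put $\Delta=2\varepsilon$ and $K(x)=\lfloor x/\Delta\rfloor$. A *window* is a closed interval of length $\Delta$. A *source* is a stationary real process $X$ with $H(\lfloor X_1\rfloor)<\infty$.

Let $H_\varepsilon(X_{1:n})$ be the infimum of the entropies of countable Borel partitions of $\mathbb R^n$ whose cells lie in products of windows. The optimal block rate is
$$R_\varepsilon=\lim_n H_\varepsilon(X_{1:n})/n.$$

A *causal code* [12] emits countably valued Borel labels $L_t=g_t(x_{1:t})$. Its reconstructions $Y_t=\phi_t(L_{1:t})$ satisfy $|x_t-Y_t|\le\varepsilon$ on every input. Its rate is $\limsup_n H(L_{1:n})/n$.

The code is *shared-state* if $L_t$ is a function of $(L_{1:t-1},x_t)$. This is the class of quantizers in [3, §2]: take the label history as the state. Let $R^c_\varepsilon$ and $R^s_\varepsilon$ be the infimal rates of causal and shared-state codes. Then
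$$R_\varepsilon\le R^c_\varepsilon\le R^s_\varepsilon .$$
A finite code can be repeated. Hence each of $R^c_\varepsilon,R^s_\varepsilon$ is also the infimum of $H(L_{1:n})/n$ over all $n$ and all length-$n$ codes of its class.

Call $X$ *regular* if it satisfies the hypotheses of [3, Theorem 5.6]:

- each $X_{1:n}$ has a density $f_n$ with $\int f_n|\ln f_n|<\infty$ and $\sqrt{f_n}\in H^1(\mathbb R^n)$;
- $\mathcal J=\limsup_n J(f_n)/n$ is finite, where $J(f)=4\int|\nabla\sqrt f|^2$;
- $\bar h=\lim_n h(X_{1:n})/n$ is finite.

The Shannon lower bound is $\mathrm{SLB}_\varepsilon:=\bar h-\ln\Delta\le R_\varepsilon$.

### Previous results

The best bounds I know are those of Cont and Heidari [3]. For every source, their adaptive quantizer (started from an $\varepsilon$-separated state) is within two bits of $R_\varepsilon$, and the uniform grid is within one bit. For regular sources the grid gives
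$$R^s_\varepsilon-R_\varepsilon\le\min\{\ln2,\ 2\mathcal J\varepsilon^2/\pi^2\}.\tag{1}$$
This improves a bound linear in $\varepsilon$ from [6]. They show that one bit is sharp for the grid, even on i.i.d. sources. Their lower bound on the worst case of $R^c_\varepsilon-R_\varepsilon$ is an example with gap $0.252$ bit. Under squared error, the high-resolution price of causality was determined by Linder and Zamir [10].

### New results

**Theorem 1 (exact price at high resolution).** Let $X$ be regular.

(a) For every $\varepsilon>0$, $R^s_\varepsilon\le \mathrm{SLB}_\varepsilon+\mathcal J\varepsilon^2/6$.

(b) As $\varepsilon\downarrow0$, $R^c_\varepsilon\ge \mathrm{SLB}_\varepsilon+\mathcal J\varepsilon^2/6-o(\varepsilon^2)$.

(c) As $\varepsilon\downarrow0$, $R_\varepsilon=\mathrm{SLB}_\varepsilon+o(\varepsilon^2)$.

Thus $2/\pi^2$ in (1) can be replaced by $1/6$, and for every regular source
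$$\lim_{\varepsilon\downarrow0}\frac{R^c_\varepsilon-R_\varepsilon}{\varepsilon^2}=\lim_{\varepsilon\downarrow0}\frac{R^s_\varepsilon-R_\varepsilon}{\varepsilon^2}=\frac{\mathcal J}{6}.$$

**Theorem 2 (distribution-free bounds).** Fix $\varepsilon>0$.

(a) For every i.i.d. source, $R^s_\varepsilon-R_\varepsilon\le\frac12$, which is less than $0.722$ bit.

(b) For every source with $R_\varepsilon<\frac12\ln2$,
$$R^s_\varepsilon-R_\varepsilon\le R_\varepsilon+h_b(R_\varepsilon/\ln2).$$

(c) The supremum of $R^c_\varepsilon-R_\varepsilon$ over all sources is exactly $\ln 2$. The same holds over bounded, regular, ergodic sources.

The bound in (b) is below one bit whenever $R_\varepsilon\le0.22$ bit, and it tends to zero with $R_\varepsilon$.

**Theorem 3 (universal optimality).** Fix $\varepsilon>0$ and $\star\in\{c,s\}$. There is a single deterministic code of class $\star$ whose rate is at most $R_\varepsilon+\ln2$ for every source, and is exactly $R^\star_\varepsilon$ for every source satisfying

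> (A) no two atoms of the law of $X_1$ are exactly $2\varepsilon$ apart.

No single causal code has rate $R^\star_\varepsilon$ for all sources.

So one source-independent quantizer in the model of [3] keeps the one-bit guarantee and, under (A), meets every upper bound on $R^s_\varepsilon$ above. Regular sources always satisfy (A).

The best constant in Theorem 2(a) remains open. It is at least $\ln\frac54$, about $0.322$ bit (Section 4). Also, the universal code has an unbounded state, unlike the fixed-capacity scheme of [3], and no convergence speed is claimed for it.

### Tools

Besides standard entropy inequalities and the weak lower semicontinuity of mutual information, we use three known results.

**(T1)** [13, Theorem 2], [7, Theorem 1]. If $Y$ is a random vector with $\|X_{1:n}-Y\|_\infty\le\varepsilon$ a.s. and $I=I(X_{1:n};Y)$, then $H_\varepsilon(X_{1:n})\le I+\ln(1+I)+c_0$, where $c_0$ is an absolute constant.

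**(T2)** The logarithmic Sobolev inequality on a cube [4], [3, Lemma 5.4]. If $q$ is a probability density on a cube of side $2\varepsilon$ and $\sqrt q\in H^1$ on that cube, then
$$D(q\|\mathrm{uniform})\le\frac{2\varepsilon^2}{\pi^2}\int q\,|\nabla\ln q|^2 .$$

**(T3)** Exponential weights [2, Theorem 2.2]. For loss vectors $\ell_1,\dots,\ell_T\in[0,\Lambda]^M$, there is a rule choosing a probability vector $p_r$ from $\ell_1,\dots,\ell_{r-1}$ such that always
$$\sum_r\langle p_r,\ell_r\rangle\le\min_e\sum_r\ell_r(e)+\Lambda\sqrt{(T\ln M)/2}.$$

A code defined only almost everywhere is completed on the remaining inputs by the grid. Auxiliary notation is local to each section.

## 2. Proof of Theorem 1

In this section $X$ abbreviates $X_{1:n}$.

### 2.1 The upper bound

We average over grid offsets, as in dithered quantization [16]. For $\theta\in[0,\Delta)^n$, the labels $K(x_t-\theta_t)$ form a shared-state code.

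Let $U$ be uniform on $[-\varepsilon,\varepsilon]^n$ and independent of $X$, and let $q$ be the density of $X+U$. The grid cell with centre $y$ has probability $\Delta^nq(y)$. By Tonelli's theorem, the average label entropy over $\theta$ is $h(X+U)-n\ln\Delta$. This is finite, because every offset gives entropy at most $n(H(K(X_1))+\ln2)$. It suffices to prove
$$h(X+U)-h(X)\le\varepsilon^2J(f_n)/6.\tag{2}$$
Indeed, some $\theta$ does at least as well as the average, and letting $n\to\infty$ then gives (a).

We use the standard comparison between Jensen–Shannon and Hellinger divergences (see [14]). For $a,b\ge0$,
$$a\ln\frac{2a}{a+b}+b\ln\frac{2b}{a+b}\le(\sqrt a-\sqrt b)^2.\tag{3}$$
To check it, scale to $a=1+u$, $b=1-u$. Both sides and their first derivatives vanish at $u=0$. Their second derivatives are $2(1-u^2)^{-1}$ and $2(1-u^2)^{-3/2}$.

For a density $p$ put $J_t(p)=4\int|\partial_t\sqrt p|^2=\int(\partial_tp)^2/p$. Add an independent fair sign times $d$ to coordinate $t$. The new density is $(p_++p_-)/2$, where $p_\pm$ are translates of $p$ at distance $2d$ from each other. By (3), the entropy increases by at most
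$$\tfrac12\|\sqrt{p_+}-\sqrt{p_-}\|_2^2\le\tfrac12(2d)^2\|\partial_t\sqrt p\|_2^2=\tfrac12d^2J_t(p).$$
None of the functionals $J_s$ increases, since each is convex and translation invariant.

Now write $U_t=\varepsilon\sum_{j\ge1}2^{-j}\sigma_{t,j}$ with independent fair signs $\sigma_{t,j}$. Let $U^{(k)}$ be the truncation to $j\le k$. Adding the signs one at a time gives
$$I(U^{(k)};X+U^{(k)})=h(X+U^{(k)})-h(X)\le\tfrac12J(f_n)\,\varepsilon^2\sum_{j\ge1}4^{-j}=\varepsilon^2J(f_n)/6 .$$
Lower semicontinuity as $k\to\infty$ gives (2). ∎

### 2.2 The score is almost local

Let $\rho_t=2\partial_t\sqrt{f_n}/\sqrt{f_n}$ where $f_n>0$, and $\rho_t=0$ elsewhere. Inside expectations it is evaluated at $X$. Then $f_n\in W^{1,1}$, $\partial_tf_n=\rho_tf_n$, and $J(f_n)=\sum_t\mathbb E\rho_t^2$. For bounded $C^1$ functions $\chi$ with bounded gradient,
$$\mathbb E[\rho_t\chi(X)]=-\mathbb E\,\partial_t\chi(X).\tag{4}$$

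**Lemma 4.** We have $\mathbb E\rho_t^2\le\mathcal J$ for all $t\le n$. For each $\delta\in(0,1)$ there are $k$ and $\psi\in C_c^\infty(\mathbb R^{2k+1})$ such that, with $\psi_t(x)=\psi(x_{t-k:t+k})$,
$$\|\rho_t-\psi_t(X)\|_2\le\delta,\qquad \mathbb E\rho_t^2\ge\mathcal J-\delta^2$$
for all $n$ and all $k<t\le n-k$.

*Proof.* Let $\rho^{a,b}$ be the score of $X_t$ in the block $X_{t-a:t+b}$, and put $j(a,b)=\mathbb E(\rho^{a,b})^2$. By stationarity, $j$ does not depend on $t$. If $a'\ge a$ and $b'\ge b$, then (4) gives $\rho^{a,b}=\mathbb E[\rho^{a',b'}\mid X_{t-a:t+b}]$. Hence
$$\|\rho^{a',b'}-\rho^{a,b}\|_2^2=j(a',b')-j(a,b),$$
and $j$ is nondecreasing in both arguments. Since $J(f_n)=\sum_tj(t-1,n-t)$, it follows that $\mathcal J=\sup j$. Choose $k$ with $j(k,k)\ge\mathcal J-\delta^2/4$. Then choose $\psi$ within $\delta/2$ of $\rho^{k,k}$ in $L^2(f_{2k+1})$. ∎

Fix such $\delta,k,\psi$, and let $\varepsilon\le1$ and $n>2k$. Constants in $O(\cdot)$ may depend on $k,\psi,\mathcal J$. They do not depend on $n$, $t$, $\varepsilon$ or the code.

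### 2.3 The lower bound for causal codes

Take any causal code with $H(L)<\infty$, where $L=L_{1:n}$. Its cells need not be intervals. Put
$$V_t=(X_t-Y_t)/\varepsilon\in[-1,1],\qquad\mathcal F_{t-1}=\sigma(L,X_{1:t-1}).$$
The whole vector $Y$ and the errors $V_{1:t-1}$ are $\mathcal F_{t-1}$-measurable. Let $\lambda$ be the uniform law on $[-1,1]$, and set $d_t=\mathbb E\,D(P_{V_t\mid\mathcal F_{t-1}}\|\lambda)$. The chain rule gives
$$\sum_td_t=n\ln\Delta-h(X\mid L)=H(L)-h(X)+n\ln\Delta.\tag{5}$$

If $Z$ is bounded and $\mathcal F_{t-1}$-measurable, and $\varphi$ is bounded with $\int\varphi\,d\lambda=0$, then Pinsker's inequality gives
$$|\mathbb E[Z\varphi(V_t)]|\le\|Z\|_\infty\|\varphi\|_\infty\sqrt{2d_t}.\tag{6}$$
So an efficient code has nearly white errors; compare [15].

Causality is used only in the next lemma. For $k<t\le n-k$ put $\xi_t=\partial_t\psi_t+\psi_t\rho_t$. By (4), $\mathbb E\xi_t=0$.

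**Lemma 5.** $\ \mathbb E[V_t\psi_t(X)]=\frac\varepsilon2\,\mathbb E[(1-V_t^2)\xi_t]+O(d_t+\varepsilon^2)$.

*Proof.* Fix all coordinates except $x_t=u$. By causality, the map $u\mapsto g_t(x_{1:t-1},u)$ partitions the line into cells $C$. Each cell has one reconstruction $y$ and lies in the window $W=[y-\varepsilon,y+\varepsilon]$. Put $m(C)=1-|C|/\Delta$, where $|C|$ is Lebesgue measure.

The cell $C_t$ containing $X_t$ is determined by $\mathcal F_{t-1}$. A law supported on a set of $\lambda$-measure $a$ has divergence at least $\ln(1/a)$ from $\lambda$. Therefore
$$d_t\ge\mathbb E\ln(\Delta/|C_t|)\ge\mathbb E\,m(C_t).\tag{7}$$

On almost every such line, the restriction $f$ of $f_n$ has $\sqrt f\in H^1(\mathbb R)$. On all of $W$ define
$$\Theta_W=v\psi_t-\tfrac\varepsilon2(1-v^2)\xi_t,\qquad v=(u-y)/\varepsilon.$$
Then $-f\Theta_W$ is the derivative of $\frac\varepsilon2(1-v^2)\psi_tf$, which vanishes at both ends of $W$. So $\int_Wf\Theta_W=0$. Also $|\Theta_W|\le A(1+\varepsilon^2\rho_t^2)$, where $A$ depends only on $\psi$.

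If $m(C)>\frac12$, we use the direct bound
$$\Big|\int_Cf\Theta_W\Big|\le A\Big(2m(C)\int_Cf+\varepsilon^2\int_C\rho_t^2f\Big).$$

Otherwise call $C$ *thick*. Cauchy–Schwarz applied to $(\sqrt f)'$ gives
$$\sup_Wf\le2\inf_Wf+2\Delta\int_W|(\sqrt f)'|^2\le\frac4\Delta\int_Cf+\frac\Delta2\int_W\rho_t^2f .$$
Since $|W\setminus C|=m(C)\Delta\le\Delta/2$, we obtain
$$\Big|\int_Cf\Theta_W\Big|=\Big|\int_{W\setminus C}f\Theta_W\Big|\le A\Big(4m(C)\int_Cf+2\varepsilon^2\int_W\rho_t^2f\Big).$$

A point $u$ lies in the windows of at most four thick cells, because these cells are disjoint subsets of $[u-\Delta,u+\Delta]$ of measure at least $\Delta/2$. Sum over the cells and integrate over the other coordinates. The error in the lemma is at most $A(4\,\mathbb E\,m(C_t)+9\varepsilon^2\mathcal J)$. Now apply (7). ∎

Put $e_t=\varepsilon+\sum_{|s-t|\le k}\sqrt{d_s}$ and $M=\sqrt{\mathcal J}+1$, so that $\|\psi_t(X)\|_2\le M$.

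*Step 1.* Since $\mathbb E\xi_t=0$, we may replace $1-V_t^2$ by $\frac13-V_t^2$ in Lemma 5. Write
$$\xi_t=(\partial_t\psi_t+\psi_t^2)+\psi_t(\rho_t-\psi_t).$$
In the first bracket replace $X$ by $Y$, at cost $O(\varepsilon)$, and apply (6) with $\varphi(v)=\frac13-v^2$. The second term has $L^1$ norm at most $M\delta$, and $|\frac13-V_t^2|\le\frac23$. Hence
$$\mathbb E[V_t\psi_t(X)]\ge-\varepsilon M\delta/3-O(d_t+\varepsilon e_t).\tag{8}$$

*Step 2.* By Taylor's formula,
$$\psi_t(X)=\psi_t(Y)+\varepsilon\sum_{|s-t|\le k}V_s\,\partial_s\psi_t(Y)+O(\varepsilon^2).$$
For $s\ne t$, applying (6) at time $\max(s,t)$ gives $\mathbb E[V_tV_s\,\partial_s\psi_t(Y)]=O(e_t)$. For $s=t$, (6) and (4) give
$$\mathbb E[V_t^2\,\partial_t\psi_t(Y)]=\tfrac13\mathbb E\,\partial_t\psi_t(X)+O(e_t)=-\tfrac13\mathbb E[\rho_t\psi_t(X)]+O(e_t).$$
Together with (8), this yields
$$\mathbb E[V_t\psi_t(Y)]\ge\tfrac\varepsilon3\big(\mathbb E[\rho_t\psi_t(X)]-M\delta\big)-O(d_t+\varepsilon e_t).\tag{9}$$

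*Step 3.* We have $\int e^{av}\,d\lambda=\sinh(a)/a\le e^{a^2/6}$. Apply the variational inequality for relative entropy conditionally on $\mathcal F_{t-1}$, with $a=\varepsilon\psi_t(Y)$:
$$d_t\ge\varepsilon\,\mathbb E[V_t\psi_t(Y)]-\tfrac{\varepsilon^2}6\,\mathbb E\psi_t(Y)^2 .$$
Substitute (9), and use $\psi_t(Y)^2=\psi_t(X)^2+O(\varepsilon)$ and $2\rho\psi-\psi^2=\rho^2-(\rho-\psi)^2$. Lemma 4 gives
$$d_t\ge\tfrac{\varepsilon^2}6(\mathcal J-2\delta^2-2M\delta)-O(\varepsilon d_t+\varepsilon^2e_t).$$

Suppose $\sum_td_t\le n\mathcal J\varepsilon^2$. Then $\sum_te_t=O(n\varepsilon)$ by Cauchy–Schwarz, and summing over $k<t\le n-k$ gives
$$\sum_td_t\ge(n-2k)\tfrac{\varepsilon^2}6(\mathcal J-2\delta^2-2M\delta)-O(n\varepsilon^3).$$
If $\sum_td_t>n\mathcal J\varepsilon^2$, this inequality holds trivially. By (5), letting $n\to\infty$,
$$R^c_\varepsilon-\mathrm{SLB}_\varepsilon\ge\tfrac{\varepsilon^2}6(\mathcal J-2\delta^2-2M\delta)-O(\varepsilon^3).$$
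Divide by $\varepsilon^2$, let $\varepsilon\downarrow0$, and then let $\delta\downarrow0$. This proves (b). ∎

### 2.4 Block codes cancel the quadratic term

We tilt the reconstruction error so that the posterior law of $X$ is almost flat. Set $\psi_t=0$ for $t\le k$ and for $t>n-k$, and assume $\varepsilon\|\psi\|_\infty\le\frac12$.

Given $X=x$, let the errors $x_t-Y_t$ be independent, with densities $(1-u\psi_t(x))/\Delta$ on $|u|\le\varepsilon$. The joint density is
$$p(x,y)=\Delta^{-n}f_n(x)\prod_s\big(1-(x_s-y_s)\psi_s(x)\big),\qquad\|x-y\|_\infty\le\varepsilon .$$
The factors are smooth and at least $\frac12$, and at most $2k+1$ of them depend on $x_t$. Hence, inside the cube around $y$,
$$\partial_{x_t}\ln p=\rho_t-\psi_t+O(\varepsilon).$$
Apply (T2) to the conditional density of $X$ given $Y=y$, and average over $y$:
$$I(X;Y)-h(X)+n\ln\Delta\le\frac{2\varepsilon^2}{\pi^2}\Big[n\big(\delta+O(\varepsilon)\big)^2+2k\big(\sqrt{\mathcal J}+O(\varepsilon)\big)^2\Big].$$
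In particular $I(X;Y)$ grows at most linearly in $n$. By (T1), letting $n\to\infty$,
$$0\le R_\varepsilon-\mathrm{SLB}_\varepsilon\le\varepsilon^2(\delta+O(\varepsilon))^2 .$$
Since $\delta$ is arbitrary, (c) follows. ∎

## 3. Independent samples: proof of Theorem 2(a)

Let $\mu$ be the marginal law. Call a positive function $\zeta$ with finitely many values *feasible* if $\int_W\zeta\,d\mu\le1$ for every window $W$. In that case every cell $A$ of a block code has $\int_A\prod_t\zeta(x_t)\,d\mu^{\otimes n}\le1$. Jensen's inequality gives $\mathbb E[\sum_t\ln\zeta(X_t)\mid A]\le-\ln\mathbb P(A)$. Thus
$$R_\varepsilon\ge\int\ln\zeta\,d\mu.\tag{10}$$

**Proposition 6.** Suppose $\mu$ has finite support. Then there are a feasible $\zeta$ and a partition of the support into subsets of windows whose entropy $H$ is at most $\int\ln\zeta\,d\mu+\frac12$.

*Proof.* We use dual ascent followed by pruning, in the manner of Jain and Vazirani [5].

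*Ascent.* Write $z=\zeta\mu$. Start with $\zeta=0$ and all support points active. Raise $\zeta$ at unit speed on the active points. When a window containing an active point reaches $z(W)=1$, record it and freeze its active points. Handle ties one at a time. When all points are frozen, $\zeta$ is feasible and every recorded window has $z(W)=1$.

Let $f_W$ be the reciprocal of the time at which $W$ was recorded. It is nonincreasing along the recording order. Let $W(x)$ be the first recorded window containing the support point $x$, and put $f(x)=f_{W(x)}=1/\zeta(x)$. Then $\mu=fz$.

*Pruning.* Go through the recorded windows in order, and keep each one that is disjoint from all those already kept. The components of the complement of the kept windows are *gaps*. Each kept window borders exactly two gaps.

If $W(x)$ is not kept, it meets an earlier kept window. Choose one and call it the *parent* $P(x)$. Then $x\notin P(x)$, $\operatorname{dist}(x,P(x))\le\Delta$, and $f(x)\le f_{P(x)}$. No kept window lies between $x$ and $P(x)$, since it would be strictly contained in $W(x)$. There are two consequences.

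- If $x$ lies in a gap, its parent borders that gap.
- If $x$ lies in a kept window $E$ and $W(x)\ne E$, its parent is a neighbouring kept window recorded before $E$.

For a gap $G$ between kept windows $C$ and $E$, with $C$ recorded first, let $O_G$ be the set of points of $E$ whose parent is $C$. For the two unbounded gaps put $O_G=\emptyset$. For a bounded gap,
$$f\le f_C\ \text{ on }G,\qquad f_E\le f\le f_C\ \text{ on }O_G.$$
On a kept window $E$, outside the sets $O_G$, we have $f=f_E$. If $O_G\neq\emptyset$, then $G\cup O_G$ lies on one side of $C$ and within distance $\Delta$ of it, so it lies in a window.

*Accounting.* Put $\kappa=e^{-3/2}<\frac14$. Give each cell $A$ of a partition a weight $w_A>0$. Apply $-p\ln p\le q-p-p\ln q$ with $p=\mu(A)$ and $q=\kappa w_A$. Summing gives
$$H-\int\ln\zeta\,d\mu-\frac12\le\sum_A\Big[\kappa w_A+\int_Af\ln\frac f{w_A}\,dz\Big].\tag{11}$$

Give each kept window $E$ a cell of weight $w_E=f_E/\kappa$. If this cell were all of $E$, with $f=f_E$ throughout, its term would be $f_E-\frac32f_E=-\frac12f_E$. Charge the correction on $O_G$, and the cells covering $G$, to the gap $G$. The right side of (11) then has the form
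$$-\tfrac12\sum_Ef_E+\sum_Gc_G.$$
It suffices to arrange that $c_G\le\frac14\sum_{P\text{ bordering }G}f_P$ for each gap.

If $O_G=\emptyset$, group the points of $G$ by their parent $P$, and give that group weight $f_P$. Each group lies in a window and costs at most $\kappa f_P$, as required.

Now suppose $O_G\ne\emptyset$. Make $G$ one cell, with weight $w$. We may *leave* $O_G$ in the cell of $E$, or *join* it to $G$. Put $w'=w_E$ in the first case and $w'=w$ in the second. Then
$$c_G=\kappa w+\int_Gf\ln\frac fw\,dz+\int_{O_G}\Big(f\ln\frac f{w'}+\frac32f_E\Big)dz .$$

This expression is homogeneous in $f$ and the weights. So normalize $f_C=1$ and $f_E=r\in(0,1]$, and put $a=\ln w_E=\frac32+\ln r$. We need $c_G\le(1+r)/4$.

The first integral is nonpositive if $\ln w\ge0$. The second integrand is convex in $f\in[r,1]$. Checking both endpoints shows that it is nonpositive if $\ln w'\ge\max\{a,\frac32r\}$. Both integrals are affine in $(\ln w,\ln w')$. So if we choose an option at random, these two conditions need only hold on average.

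- **Case $r\ge0.45$.** Leave, with $w=1$. The concave function $a-\frac32r$ is nonnegative at $0.45$ and at $1$. Hence $c_G\le\kappa<\frac14$.

- **Case $r\le0.18$.** Join, with $\ln w=\frac32r>0>a$. Then $c_G\le e^{-3(1-r)/2}\le(1+r)/4$. The last step follows by convexity from $e^{-1.5}<0.25$ and $e^{-1.23}<0.295$.

- **Case $0.18\le r\le0.45$.** Put $b=0.76$. With equal probabilities, join with $w=e^{b}$ or leave with $w=e^{-b}$. The mean of $\ln w$ is $0$, and the mean of $\ln w'$ is $(a+b)/2$. We have $a<0.702<b$. Also $3r-a<0.755<b$, by convexity and evaluation at the endpoints. So both conditions hold on average, and the mean cost is at most $\kappa\cosh b<0.291<(1+r)/4$. One of the two options therefore works.

The choices for different gaps do not interact. Hence the right side of (11) can be made nonpositive. ∎

For general $\mu$, let $\pi_k$ round down to $(\Delta/k)\mathbb Z$ and then clip to $[-k,k]$. This map sends windows into windows. So if $\zeta$ is feasible for the law of $\pi_k(X_1)$, then $\zeta\circ\pi_k$ is feasible for $\mu$. By Proposition 6 and (10), there are random variables $Y_k$ with
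$$|Y_k-\pi_k(X_1)|\le\varepsilon,\qquad H(Y_k)\le R_\varepsilon+\tfrac12.$$

The pairs $(X_1,Y_k)$ are tight. A subsequential limit in law $(X_1,Y)$ satisfies $|X_1-Y|\le\varepsilon$ a.s. By lower semicontinuity of $I(Y_k;Y_k)=H(Y_k)$, the variable $Y$ is discrete and $H(Y)\le R_\varepsilon+\frac12$.

Let $p$ be the mass function of $Y$. Let $y(x)$ be a most probable atom of $Y$ within $\varepsilon$ of $x$, with ties broken by a fixed enumeration. Then
$$H(y(X_1))\le-\mathbb E\ln p(y(X_1))\le-\mathbb E\ln p(Y)\le R_\varepsilon+\tfrac12 .$$
Applying $y$ to each sample is a shared-state code. ∎

## 4. Low rates: proof of Theorem 2(b)

We adapt the halving algorithm [11], updating only on mistakes; see [1] for related uses of online learning.

Let $Y$ be the reconstruction vector of a length-$n$ block code, and let $Q$ be its law. Encoder and decoder keep a set $\mathcal S$ of codewords, initially all codewords of positive probability.

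At time $t$, let $y^*$ be the smallest median of $y_t$ under $Q(\cdot\mid\mathcal S)$. Use the cell $C_0=[y^*-\varepsilon,y^*+\varepsilon]$, the cells
$$C_j=(y^*+(2j-1)\varepsilon,\ y^*+(2j+1)\varepsilon]\qquad(j\ge1),$$
and their mirror images $C_{-j}$ about $y^*$. Emit the index $j$ of the cell containing $x_t$, and reconstruct at its midpoint.

If $j\ne0$, call the step a *miss*, and delete from $\mathcal S$ every codeword whose window $[y_t-\varepsilon,y_t+\varepsilon]$ does not meet $C_j$. The true codeword $Y$ is never deleted. On the null event that $\mathcal S$ becomes empty, use the grid.

Let $a_j$ be the fraction of $Q(\mathcal S)$ that would survive the output $j\ne0$. The survivors lie strictly on one side of the median, so $a_j\le\frac12$. A window meets at most two of the cells with $j\ne0$, so $\sum_{j\ne0}a_j\le2$.

The product of the realized fractions is at least $Q(Y)$. Hence the expected number of misses, which we write as $np$, is at most $H(Y)/\ln2$.

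Assign conditional mass $1-p$ to the output $0$ and $pa_j/2$ to the output $j\neq0$. These masses sum to at most one. Gibbs' inequality gives
$$H(L_{1:n})\le nh_b(p)+np\ln2+H(Y)\le nh_b(p)+2H(Y).$$
Choose block codes with $H(Y)/n\to R_\varepsilon$, and use that $h_b$ is continuous and increasing on $[0,\frac12]$. ∎

**An example.** Take i.i.d. samples on $\{0,\frac23\Delta,\frac43\Delta\}$ with probabilities $(p,1-2p,p)$. The case $p=\frac13$ appears in [3].

For i.i.d. sources, $R^c_\varepsilon$ is the least entropy of a scalar quantizer [3, Proposition 5.24]. Here that is $h_b(p)$. Also $R_\varepsilon=2p\ln2$. The lower bound is (10) with $\zeta=(2,1,2)$. The upper bound follows from (T1), by merging the middle point with either neighbour at random.

At $p=\frac15$ the gap is $\ln\frac54$. As $p\to0$, the gap is asymptotic to half the bound in Theorem 2(b). So that bound has the right order at low rates.

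## 5. One bit is necessary: proof of Theorem 2(c)

The upper bound is the grid bound of [3]. For the lower bound, we first find a random pair of points that fits in a window but is separated by every quantizer with high probability. The weights are those of the Hilbert matrix, as in classical lower bounds for triangular truncation [8].

Let $N\ge8$ and $\eta=\Delta/(N+1)$. For $1\le i,j\le N$ put
$$u_i=i\eta,\qquad w_j=\Delta+(j-\tfrac12)\eta.$$
Then $0<w_j-u_i\le\Delta-\eta/2$ if $j\le i$, while $w_j-u_i>\Delta$ if $j>i$. Let $\Pi$ be a random pair $\{u_i,w_j\}$ with $j\le i$, chosen with probability proportional to $1/(i-j+1)$.

**Lemma 7.** For any partition of $\mathbb R$ into subsets of windows, the two points of $\Pi$ share a cell with probability at most $\gamma:=2/(\ln N-1)$.

*Proof.* The total weight is $\sum_{d=1}^N(N-d+1)/d\ge N(\ln N-1)$.

Suppose a cell contains the points $u_i$ with $i\in A$ and $w_j$ with $j\in B$, both sets being nonempty. Then $\max B\le\min A$. If $i$ is the $a$-th smallest element of $A$ and $j$ is the $b$-th largest element of $B$, then $i-j+1\ge a+b-1$. At most $d$ pairs $(a,b)$ have $a+b-1=d$. So the weight inside the cell is at most $|A|+|B|$. Summing over cells gives at most $2N$. ∎

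*The source.* It consists of independent frames of length $m+1$. For each frame, draw independent copies $\Pi_1,\dots,\Pi_m$ of $\Pi$. Sample $t\le m$ is one of the two points of $\Pi_t$, chosen by an independent fair coin. The last sample is a marker $3\Delta(1+\iota)$, where the positive integer $\iota$ encodes $(\Pi_1,\dots,\Pi_m)$.

Add i.i.d. noise $Z_t$ to all samples. Its density $\nu$ is supported in $[-\eta/4,\eta/4]$ and has $\sqrt\nu\in C_c^\infty$. Finally, shift time by an independent uniform phase.

The result is bounded, stationary and ergodic. It is also regular: $f_n$ is a finite mixture of translates of $\nu^{\otimes n}$, so $J(f_n)\le nJ(\nu)$ and $h(X_{1:n})\ge nh(\nu)$.

*Block rate.* A block encoder reads the markers, then sends the phase and the pairs of all complete frames. The midpoint of $\Pi_t$ is within $\varepsilon$ of $X_t$, and the noiseless markers are determined by the pairs. The grid handles the boundedly many remaining samples. Hence
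$$R_\varepsilon\le\frac m{m+1}H(\Pi).$$

*Causal rate.* Take any causal code. Condition throughout on the phase, which can only lower the entropy. Let $\mathcal T$ be the set of non-marker times in the complete frames within $\{1,\dots,n\}$, and put $\boldsymbol\Pi=(\Pi_t)_{t\in\mathcal T}$. The reconstructed markers determine $\boldsymbol\Pi$. Therefore
$$H(L_{1:n})=H(\boldsymbol\Pi)+H(L_{1:n}\mid\boldsymbol\Pi)\ge|\mathcal T|H(\Pi)+\sum_{t\in\mathcal T}H(L_t\mid X_{1:t-1},Z_t,\boldsymbol\Pi).$$

The coin at time $t$ is independent of the conditioning variables. So the term for $t$ equals $\ln2$ times the probability that the map $u\mapsto g_t(X_{1:t-1},u+Z_t)$ separates $\Pi_t$. The cells of this map lie in windows. The map is independent of $\Pi_t$, because the marker revealing $\Pi_t$ comes later. By Lemma 7, the term is at least $(1-\gamma)\ln2$. Thus
$$R^c_\varepsilon-R_\varepsilon\ge\frac m{m+1}(1-\gamma)\ln2 .$$
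Let $m,N\to\infty$. ∎

## 6. The universal code: proof of Theorem 3

Linder and Lugosi [9] used exponential weights to select quantizers. We combine this with occasional probing, as in label-efficient prediction [2, Chapter 6], and use stationarity to remove the randomness. All codes below are of the chosen class $\star$.

### Step 1. A countable family suffices

A *simple code* has a finite length and a finite set $\{1,\dots,N\}$ of tentative labels. It computes the tentative label $l_t$ by a step function of $x_{1:t}$ (class $c$) or of $(l_{1:t-1},x_t)$ (class $s$). A step function is constant on the cells cut out by finitely many rational axis-parallel hyperplanes.

A table assigns to each string $l_{1:t}$ either a rational number or "void". If the entry is within $\varepsilon$ of $x_t$, it is the reconstruction, and the output is $(l_t,\emptyset)$. Otherwise the code *escapes*: it outputs $(l_t,K(x_t))$ and reconstructs at the midpoint of the grid cell.

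There are countably many simple codes. Enumerate them, and let $r_i<\infty$ be the output entropy per sample of the $i$-th. The family contains the grid at every length, so $\inf_ir_i\le R_\varepsilon+\ln2$ by [3]. We claim that under (A),
$$\inf_ir_i=R^\star_\varepsilon.\tag{12}$$

Only "$\le$" needs proof. Take a length-$m$ code with positive integer labels $L=L_{1:m}$ and $H(L)<\infty$. Let $0<\delta<\frac16$, and choose $N$ with $\mathbb P(\max_tL_t\ge N)<\delta$.

Replace the first label that is at least $N$, and all later labels, by $N$. The resulting string $\bar L$ is a function of $L$, and it is produced by an encoder of the same class. Declare all strings containing $N$ void.

Each of the finitely many other strings has a reconstruction $y$. By (A), one of $y\pm\varepsilon$ is not an atom. Move $y$ slightly, in the direction away from that endpoint, to a rational number. Its window loses arbitrarily little probability. Make the total loss over all strings less than $\delta$.

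Finally, approximate the finitely many encoder maps in probability by step functions. The resulting tentative string $L'$ differs from $\bar L$ with arbitrarily small probability. By Fano's inequality we can ensure that $H(L')\le H(L)+\delta$, and that each step escapes with probability at most $3\delta$.

Let $p_K$ be the mass function of $K(X_t)$. The second component of each output has entropy at most
$$h_b(3\delta)+\sup_{\mathbb P(E)\le3\delta}\mathbb E\big[-\mathbf 1_E\ln p_K(K(X_t))\big].$$
This tends to $0$ with $\delta$, because $H(K(X_1))<\infty$. That proves (12).

### Step 2. Competing with the first $k$ simple codes

Repeat each of these codes to reach a common block length $m$.

At every time send an *overflow* symbol, equal to $K(x_t)$ if $|K(x_t)|>k$ and to $\emptyset$ otherwise. Its entropy $\omega_k$ tends to $0$ as $k\to\infty$, for each source. We may now merge all escape indices with $|K|>k$ into one symbol. Code $i$ then has a finite output alphabet on a block, and block entropy at most $mr_i$.

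For each code, choose a finite set of strictly positive mass functions $q$ on its block alphabet, such that every mass function $p$ satisfies $p\le e^{1/k}q$ for one of them. An *expert* is a pair $(i,q)$. Its loss on a block is $-\ln q$ of the output of code $i$.

There are $M$ experts, with losses in $[0,\Lambda]$, where $M$ and $\Lambda$ do not depend on the source. For every source, some expert has expected block loss at most $m\min_{i\le k}r_i+1/k$.

Consider the following scheme with shared randomness. It runs for $T$ rounds of $B$ blocks each.

1. In each round, one uniformly random block is the *probe*. During the probe, the outputs of all $k$ codes are sent. So the decoder learns every expert's loss on it.
2. Each round is coded by one expert, drawn by rule (T3) from the probe losses of earlier rounds.

The probe position is independent of the source and of the current weights. Taking expectations in (T3) and multiplying by $B$, the expected total loss of the chosen experts is at most
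$$BT\Big(m\min_{i\le k}r_i+\frac1k\Big)+B\Lambda\sqrt{(T\ln M)/2}.$$

Given the shared randomness, use the chosen $q$'s as conditional probabilities for the outputs. Use uniform probabilities for the extra probe outputs; these cost at most $k\Lambda$ per round. Apply Gibbs' inequality, with $B$ and $T$ large depending only on $k$. Averaged over the shared randomness, the entropy per sample, excluding overflow, is at most $\min_{i\le k}r_i+2/k$.

The shared randomness only selects a probe position for each round, and an expert for each round and probe history. So the scheme is a mixture of finitely many deterministic codes of class $\star$. The mixing probabilities do not depend on the source. Excluding overflow, the entropies of these codes are bounded uniformly over sources.

Approximate the mixing probabilities by rationals, and run the deterministic codes one after another with the corresponding multiplicities. By stationarity and subadditivity, this gives a source-independent deterministic code $D_k$, of some length $n_k$, whose entropy per sample is at most
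$$\min_{i\le k}r_i+\omega_k+3/k.\tag{13}$$

### Step 3. Concatenation

For $k=1,2,\dots$ in turn, run $D_k$ exactly $kn_{k+1}$ times. The copy in progress at time $n$ then has length $o(n)$. By subadditivity and (13), the rate of the resulting code is at most $\inf_ir_i$. Step 1 now gives both rate assertions.

### Condition (A) cannot be dropped

A fixed causal code has only countably many possible reconstruction values. Choose $y$ outside this set, and let the samples be i.i.d. uniform on $\{y-\varepsilon,y+\varepsilon\}$. Only $y$ is within $\varepsilon$ of both points. So the labels determine the samples, and the rate is at least $\ln2$. But $R^s_\varepsilon=R^c_\varepsilon=0$, because the constant reconstruction $y$ meets the error bound on this source. ∎
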